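\documentclass[10pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[A sharp criterion for mixed volume preserving flows]{A sharp convergence criterion for mixed volume preserving curvature flows in hyperbolic space}
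\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study mixed volume preserving flows of strictly h-convex hypersurfaces whose speed $F$ is an inverse concave function of the shifted principal curvatures. No homogeneity is assumed. Let $F_\infty$ be the limit of $F$ as one principal curvature tends to infinity. If $F_\infty$ is infinite, every solution converges exponentially to a geodesic sphere. The same holds if $F_\infty$ is concave and superhomogeneous, provided $F$ is concave or regular at infinity. If $F_\infty$ is of neither type, some solutions become singular in finite time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\geq 2$ and let
\[
\Hn=\{X\in\R^{1,n+1}:\langle X,X\rangle=-1,\ X^0>0\}
\]
be hyperbolic space. Other negative values of the sectional curvature reduce to this one by scaling. A closed connected hypersurface is \emph{strictly h-convex} if its principal curvatures $\kappa=(\kappa_i)$ lie in $\Gamma_1:=(1,\infty)^n$. It is then an embedded sphere and bounds a convex body. Starting from a smooth strictly h-convex hypersurface $M_0=x_0(\Sn)$, we consider the flow
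\begin{equation}\label{flow}
\dot x=(f-F)\,\nu,\qquad x(0)=x_0.
\end{equation}
Here $\nu$ is the outer normal of the flow hypersurface $M_t=\partial\Omega_t$, and $F=F(\kappa)$ is a curvature function. The global term is
\begin{equation}\label{global}
f(t)=\frac{\int_{M_t}wF\,d\mu_t}{\int_{M_t}w\,d\mu_t},\qquad w=\sum_{j=0}^n a_jH_j(\kappa-\one),
\end{equation}
where $H_j$ is the $j$-th elementary symmetric polynomial, $H_0=1$, $\one=(1,\dots,1)$, and the constants $a_j\geq0$ do not all vanish. The flow preserves the functional $\V$ whose first variation has density $w$.

Every $H_k(\kappa)$ is a weight of this form with $a_0>0$. The choice $w=H_k(\kappa)$ fixes the $k$-th quermassintegral, which is the volume for $k=0$ and the area for $k=1$. For $2\le k\le n$ the choice
\[
w=kH_k(\kappa)+(n-k+2)H_{k-2}(\kappa)
\]
fixes the mixed volume $V_{n+1-k}=\binom{n}{k-1}^{-1}\int H_{k-1}\,d\mu$ of Makowski \cite{Mak}. The weights $H_j(\kappa-\one)$ belong to the modified quermassintegrals of \cite{ACW}.

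We write $\Gamma_+=(0,\infty)^n$ and allow the following speeds.

\begin{Assumption}\label{A1}
The function $F\in C^\infty(\Gamma_1)$ is symmetric and satisfies:
\begin{itemize}
\item $F_i:=\partial F/\partial\kappa_i>0$ for all $i$.
\item $F$ is bounded from below. Adding a constant to $F$ does not change the flow, and we normalize $\inf F=0$.
\item $F$ is inverse concave in $\kappa-\one$, in the sense that
\[
G(r):=F(1+r_1^{-1},\dots,1+r_n^{-1})
\]
is convex on $\Gamma_+$. Moreover, $G$ extends to a continuous map $\bar\Gamma_+\to(0,\infty]$.
\end{itemize}
\end{Assumption}

The behaviour of the flow depends on the function
\[
F_\infty(\kappa'):=\lim_{s\to\infty}F(\kappa',s)\in(0,\infty],\qquad \kappa'\in(1,\infty)^{n-1},
\]
which is the value of the speed along a ridge of a nonsmooth body.

\begin{Definition}
$F$ satisfies the \emph{ridge condition} if either $F_\infty\equiv\infty$, or $F_\infty$ is finite, concave and
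\begin{equation}\label{super}
F_\infty(s\kappa')\geq sF_\infty(\kappa')\qquad\text{for all }s\geq1\text{ and all }\kappa'.
\end{equation}
\end{Definition}

In the second of these cases our convergence proof needs one more property.

\begin{Assumption}\label{A2}
Either $F$ is concave, or $F$ is \emph{regular at infinity}: near every point of $\partial\Gamma_+$ at which it is finite, $G$ has a smooth extension with negative partial derivatives.
\end{Assumption}

If $F_\infty\equiv\infty$, then $G\to\infty$ at $\partial\Gamma_+$ by monotonicity. In that case Assumption \ref{A2} and the continuity required in Assumption \ref{A1} hold automatically. Our main result is the following.

\begin{Theorem}\label{Main}
Let $F$ satisfy Assumption \ref{A1}.
\begin{enumerate}[(i)]
\item Suppose that the ridge condition and Assumption \ref{A2} hold. Then for every weight $w$ and every smooth strictly h-convex $M_0$, the flow \eqref{flow} has a unique smooth strictly h-convex solution on $[0,\infty)$. It converges exponentially in $C^\infty$ to a geodesic sphere with the same value of $\V$ as $M_0$.
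\item Suppose that the ridge condition fails and that $a_0>0$. Then there is a smooth strictly h-convex $M_0$ for which the curvature becomes unbounded in finite time. Up to that time $F$ stays bounded, and the inradius and all $\kappa_i-1$ stay bounded away from zero.
\end{enumerate}
\end{Theorem}

Thus, under the two assumptions and for each mixed volume or quermassintegral, the ridge condition is necessary and sufficient for the convergence of all solutions. For powers of homogeneous functions it takes a simple form.

\begin{Corollary}\label{Cor}
Let $\tilde F\in C^\infty(\Gamma_+)$ be symmetric and homogeneous of degree one, with $\tilde F_i>0$ and $\tilde F(\one)=1$. Suppose that $\tilde F$ is inverse concave, that is, $\tilde F_*(z):=\tilde F(z_1^{-1},\dots,z_n^{-1})^{-1}$ is concave, and put $\tilde F_\infty=\lim_{s\to\infty}\tilde F(\cdot,s)$. Consider \eqref{flow} with $a_0>0$ and speed
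\[
\tilde F(\kappa-\alpha\one)^p,\qquad \alpha\in[0,1],\quad p>0.
\]
\begin{enumerate}[(i)]
\item If $\tilde F_\infty\equiv\infty$, all solutions converge as in Theorem \ref{Main}(i).
\item If $\tilde F_\infty$ is finite, and either $p\neq1$ or $\tilde F_\infty$ is not concave, some solutions become singular as in Theorem \ref{Main}(ii).
\item If $\tilde F_\infty$ is finite and concave, $p=1$, and Assumption \ref{A2} holds, all solutions converge.
\end{enumerate}
\end{Corollary}

For $p\ne1$ this is a complete classification with no further hypothesis. For instance, every positive power of $H_k(\kappa-\alpha\one)$, $1\le k\le n$, gives convergence. Among the powers of $(H_k/H_l)^{1/(k-l)}(\kappa-\alpha\one)$ with $1\leq l<k\leq n$, only the first does so for all initial data. Theorem \ref{Main}(i) also covers speeds such as $e^{H_1(\kappa)}$, $\log(1+H_n(\kappa-\one))$ and $H_2(\kappa)+H_n(\kappa-\one)^{1/2}$.

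We now describe earlier work. In Euclidean space, the volume preserving mean curvature flow of convex hypersurfaces goes back to Huisken \cite{Hui}, and McCoy \cite{McC} treated mixed volumes and general speeds of degree one. Cabezas-Rivas and Miquel \cite{CM} obtained the analogue of Huisken's theorem for h-convex hypersurfaces of $\Hn$. Our starting point is the theorem of Makowski \cite{Mak}. It is the case of Corollary \ref{Cor} in which $p=1$ and $\tilde F$ is convex, or concave and inverse concave. Wang and Xia \cite{WX} used the corresponding quermassintegral preserving flows to prove Alexandrov--Fenchel inequalities.

For unshifted speeds, Bertini and Pipoli \cite{BP} allowed nonhomogeneous functions of the mean curvature. Andrews and Wei \cite{AW} proved Corollary \ref{Cor}(i) for $\alpha=0$ and quermassintegral constraints, even for weakly h-convex data, and noted an extension to certain nonhomogeneous functions of $\tilde F$. For $\alpha=1$, $p=1$ and modified quermassintegrals, Andrews, Chen and Wei \cite{ACW} proved convergence if $\tilde F$ is inverse concave and either concave or such that $\tilde F_\infty\equiv\infty$. They also treated two classes which need not be inverse concave. The only such result known to us for $\alpha=1$ and $p\neq1$ is due to Zhang \cite{Zha}, for the volume preserving flow by powers of $H_n(\kappa-\one)$. In another direction, h-convexity has been weakened for particular speeds in \cite{ACW,WYZ,LWZZ}. We do not pursue that question.

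The role of $\tilde F_\infty$ was discovered by Andrews, McCoy and Zheng \cite{AMZ} for homogeneous contracting flows in Euclidean space. They showed that those flows can lose smoothness in the situations of Corollary \ref{Cor}(ii), and our regularity at infinity is modelled on one of their conditions. Theorem \ref{Main} gives the criterion in the presence of a global term and without homogeneity. Inequality \eqref{super} involves the global term through the normalization of $F$; see Example \ref{Ex}(b).

Assumption \ref{A2} is not used in Theorem \ref{Main}(ii). We do not know whether it can be removed from part (i) when $F_\infty$ is finite.

The proofs for shifted speeds in \cite{Mak,ACW} rest on curvature pinching, which we do not use. Euler's relation is replaced by the tangent plane inequality \eqref{key}. We bound $\kappa_i-1$ from below, uniformly in time, by adding the maximal distance from a fixed point to the maximum of a test function, so that the global term cancels. Tso's method \cite{Tso} bounds the speed, and the ridge condition then bounds the curvature. The limit is identified by Alexandrov reflection, following \cite{CG,AW}. As in \cite{AMZ}, singular solutions come from smoothing a nonsmooth body. We place a ridge on a very large sphere, where the global term is small, and show that its initial velocity is incompatible with the convexity of the support function.

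Sections 2 and 3 contain the facts about curvature functions and the evolution equations. Sections 4 and 5 give the estimates that hold for all speeds in Assumption \ref{A1}. Part (i) of Theorem \ref{Main} is proved in Sections 6 and 7, and part (ii) in Section 8.

\section{Notation and curvature functions}

We denote the metric, connection and Weingarten map of a hypersurface by $g$, $\nabla$ and $h=(h^j_i)$. Ambient quantities carry a bar. A symmetric function of eigenvalues is also regarded as a function of symmetric matrices. Smoothness, convexity and concavity carry over, see \cite[Chapter 2.1]{Ger}. We write $F^{kl}$ and $\ddot F$ for the first and second derivatives with respect to the matrix. Assumption \ref{A1} is in force throughout, and we put
\begin{gather*}
b=(h-\id)^{-1},\qquad r_i=\frac1{\kappa_i-1},\qquad \gamma_i=-\frac{\partial G}{\partial r_i}=\frac{F_i}{r_i^2}>0,\\
\gamma=\sum_i\gamma_i,\qquad P=\sum_i\gamma_ir_i,\qquad \psi(s)=G(s\one).
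\end{gather*}
The function $\psi$ is positive and decreases to $0$ as $s\to\infty$. Note that
\begin{equation}\label{Fk}
F_i\kappa_i=\gamma_i(r_i^2+r_i).
\end{equation}

\begin{Lemma}
For every $s>0$,
\begin{equation}\label{key}
F+P\leq s\gamma+\psi(s).
\end{equation}
If $b=\diag(r_i)$ and $B$ is symmetric, then
\begin{equation}\label{second}
\ddot G(bBb,bBb)=\ddot F(B,B)+2\sum_{k,l}F_kr_lB_{kl}^2.
\end{equation}
\end{Lemma}

\begin{proof}
Convexity gives $G(s\one)\geq G(r)-\sum_i\gamma_i(s-r_i)$, which is \eqref{key}. For \eqref{second}, insert $(b-t\,bBb)^{-1}=b^{-1}+tB+t^2BbB+O(t^3)$ into $G(b)=F(\id+b^{-1})$.
\end{proof}

The next lemma is the only place where the ridge condition enters the convergence proof.

\begin{Lemma}\label{RidgeLemma}
Suppose the ridge condition holds. Consider a sequence of points $r\in\Gamma_+$ with $r_1=\min_ir_i$, converging to a point $\bar r$ with $\bar r_1=0$ and $G(\bar r)<\infty$. Along this sequence:
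\begin{enumerate}[(i)]
\item $r_1\gamma\to0$ and $\limsup\big(F-\sum_iF_i\kappa_i\big)\leq0$.
\item If $F$ is regular at infinity, then $\limsup\ddot F(B,B)\leq0$ for every sequence of symmetric matrices $B$ such that $bBb$ is bounded.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $G(\bar r)<\infty$, we are in the case where $F_\infty$ is finite.

(i) By convexity and continuity, $0<\frac12r_1\gamma\leq G(r-\frac12r_1\one)-G(r)\to0$.

Let $\Lambda$ be a bound for all $r_i$, and let $s<1$ be close to $1$. The radii belonging to $s\kappa$ are $r_i^s=r_i/(s-(1-s)r_i)$. Convexity and \eqref{Fk} give
\[
G(r)-G(r^s)\leq\sum_i\gamma_i(r^s_i-r_i)\leq\frac{1-s}{s-(1-s)\Lambda}\sum_iF_i\kappa_i .
\]
By \eqref{super} and continuity, $G(\bar r^s)\leq sG(\bar r)$. Hence
\[
\liminf\sum_iF_i\kappa_i\geq(s-(1-s)\Lambda)\,G(\bar r),
\]
and we let $s\to1$.

(ii) We may assume that $B':=bBb$ converges to some $\bar B$. By \eqref{second},
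\[
\ddot F(B,B)=\ddot G(B',B')-2\sum_{k,l}\frac{\gamma_k}{r_l}(B'_{kl})^2.
\]
The first term converges, and each $\gamma_k$ has a positive limit $\bar\gamma_k$. Let $J=\{l:\bar r_l>0\}$. If $\bar B_{kl}\neq0$ for some $l\notin J$, the right hand side tends to $-\infty$. Otherwise $\bar B$ is supported in $J\times J$, and the upper limit is at most
\[
\ddot G|_{\bar r}(\bar B,\bar B)-2\sum_{k,l\in J}\frac{\bar\gamma_k}{\bar r_l}\bar B_{kl}^2.
\]
By \eqref{second} in $|J|$ variables, this is a second derivative of the matrix function obtained from $F$ by letting $\kappa_l\to\infty$ for all $l\notin J$. That function is $F_\infty$ or a limit of restrictions of $F_\infty$, so it is concave.
\end{proof}

Corollary \ref{Cor} follows from Theorem \ref{Main} and the next lemma.

\begin{Lemma}
Let $\tilde F$ be as in Corollary \ref{Cor} and let $\alpha\leq1$. Let $\Theta\in C^\infty((0,\infty))$ be bounded from below, with $\Theta'>0$ and $s\Theta''+2\Theta'\geq0$. Then $\Theta(\tilde F(\kappa-\alpha\one))$, minus its infimum, satisfies Assumption \ref{A1}.

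For $\Theta(s)=s^p$ and $\alpha\in[0,1]$, the ridge condition holds if and only if either $\tilde F_\infty\equiv\infty$, or $p=1$ and $\tilde F_\infty$ is finite and concave.
\end{Lemma}

\begin{proof}
Up to a constant, $G(r)=\Theta(1/\tilde F_*(z))$ with $z_i=r_i/(1+(1-\alpha)r_i)$. Each $z_i$ is concave in $r_i$, the function $\tilde F_*$ is concave and increasing, and $s\mapsto\Theta(1/s)$ is convex and decreasing. So $G$ is convex. It extends continuously because $\tilde F_*$ extends continuously to $\bar\Gamma_+$, see \cite[Lemma 1]{AMZ}.

By homogeneity and monotonicity, $\tilde F_\infty$ is either identically infinite or finite everywhere. Suppose it is finite. Then
\[
F_\infty(s\one)=c(s-\alpha)^p-(1-\alpha)^p\qquad\text{with }c>0.
\]
For $p>1$ this is not concave. For $p<1$ it grows sublinearly, contrary to \eqref{super}. For $p=1$ and $s\geq1$ we have $s\kappa_i-\alpha\geq s(\kappa_i-\alpha)$ and $1-\alpha\leq s(1-\alpha)$, so \eqref{super} holds.
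\end{proof}

A convex $\tilde F$ is inverse concave and satisfies $\tilde F\geq H_1/n$, see \cite[Section 2]{AW}. If $\tilde F$ is concave, then $\tilde F_\infty$ is concave or infinite. Hence both classes of \cite{Mak} are contained in Corollary \ref{Cor}.

\begin{Example}\label{Ex}
(a) Inverse concavity alone does not suffice, even in degree one. Let $n\geq3$, $q=4n$ and, up to a factor, $\tilde F_*(z)=2\sum_iz_i-(\sum_iz_i^q)^{1/q}$. Then
\[
\tilde F_\infty(1+t,1-t,1,\dots,1)^{-1}=c+\big(4-(q+1)(n-1)^{\frac1q-1}\big)t^2+O(t^3).
\]
The coefficient of $t^2$ is negative, so $\tilde F_\infty$ is finite and not concave.

(b) The theorem also determines the exact range of shifts. Let $\tilde F=\frac{l+1}{n-l}H_{l+1}/H_l$ with $1\leq l<n$, which is concave and inverse concave. Take $p=1$ and $\alpha<0$. Then \eqref{super} is equivalent to $\alpha(T-1)\geq-1$, where
\[
T=\sum_i\partial_i\tilde F_\infty=(l+1)\Big(1-\frac{n-l+1}{n-l}\,\frac{H_lH_{l-2}}{H_{l-1}^2}\Big)
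\]
is a function of $n-1$ variables and $H_{-1}=0$. Sending $l-1$ variables to infinity shows that $\sup T=l+1$. So for $\alpha\le1$ and $a_0>0$, all solutions converge if and only if $\alpha\geq-1/l$.
\end{Example}

\section{Support function, evolution equations}

We use the horospherical support function, see \cite{EGM} and \cite[Section 5]{ACW}. For a compact set $\Omega\subset\Hn$, a future directed null vector $\xi$ and $z\in\Sn$, put
\begin{equation}\label{supp}
\varphi(\xi)=\max_{X\in\Omega}\big(-\langle X,\xi\rangle\big),\qquad u(z)=\log\varphi(1,z).
\end{equation}
The outer parallel set at distance $\varrho$ has support function $u+\varrho$.

Let $M=\partial\Omega$ be smooth and strictly h-convex. Then $\Omega$ lies in each of its tangent horoballs, which means that $\varphi(x-\nu)=1$ on $M$. Write
\[
x-\nu=y\,(1,z).
\]
The map $x\mapsto z$ is a diffeomorphism onto $\Sn$, we have $u(z)=-\log y$, and $x$ is a smooth function of $(z,u,Du)$. Here $D$ is the connection of the round metric $\sigma$. By a local computation in \cite{ACW}, this diffeomorphism carries $b$ to
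\begin{equation}\label{bu}
b[u]=e^{2u}\Big(D^2u+Du\otimes Du+\tfrac12(1-|Du|^2)\id\Big)-\tfrac12\id .
\end{equation}
The flow \eqref{flow} is equivalent to
\begin{equation}\label{scalar}
\partial_tu=f(t)-G(b[u]),\qquad b[u]>0.
\end{equation}
The linearization of \eqref{scalar} is strictly parabolic up to a term of rank one. So there is a unique smooth solution for a short time, see \cite[Chapter 8]{Lun} and compare \cite{McC,LWZZ}. Let $[0,T^*)$ be the maximal interval on which it is smooth and strictly h-convex.

In terms of $\varphi=e^u$ we have
\[
e^{-u}b[u]=D^2\varphi+\tfrac12\Big(\varphi-\frac{1+|D\varphi|^2}{\varphi}\Big)\id,
\]
which is concave in the $2$-jet of $\varphi$. We can therefore linearize along the segment between two solutions $\varphi_0,\varphi_1$ with the same $f$. It follows that $\varphi_1-\varphi_0$ solves a linear homogeneous strictly parabolic equation.

Let $o=(1,0,\dots,0)$. After an isometry this can be any given point. Put $\rho=\dist(o,\cdot)$ and $v=-\langle\nu,o\rangle=\sinh\rho\,\langle\partial_\rho,\nu\rangle$, so that $y=\cosh\rho-v$. If $B_\varrho(o)\subset\Omega$, then $u\geq\varrho$, and therefore
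\begin{equation}\label{yv}
y\leq e^{-\varrho},\qquad v\geq\cosh\varrho-e^{-\varrho}=\sinh\varrho .
\end{equation}

Let $L=\frac{d}{dt}-F^{kl}\nabla_k\nabla_l$ along \eqref{flow}.

\begin{Lemma}[Evolution equations]
In an orthonormal principal frame, with no summation over $j$,
\begin{align}
LF&=(F-f)(\gamma+2P),\label{EvF}\\
Ly&=(F-f+P)y-v\gamma,\qquad F^{kl}y_ky_l\leq\gamma\sinh^2\rho,\label{Evy}\\
Lh^j_j&=\ddot F(\nabla_jh,\nabla_jh)+r_j^{-2}\mathcal R_j,\label{Evh}\\
Lb^j_j&=-r_j^2\,\ddot G(\nabla_jb,\nabla_jb)-\mathcal R_j\leq-\mathcal R_j,\label{Evb}
\end{align}
where
\begin{equation}\label{Rj}
\mathcal R_j=\sum_i\gamma_i(r_j-r_i)(r_i+r_j+1)+(F-f)(2r_j+1).
\end{equation}
\end{Lemma}

\begin{proof}
We have $\dot h=\nabla^2F+(F-f)(h^2-\id)$ and $\kappa_i^2-1=(2r_i+1)/r_i^2$, which gives \eqref{EvF}. Simons' identity yields, as in \cite[Lemma 2.4]{AW} and without any use of homogeneity,
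\begin{equation}\label{Simons}
\begin{split}
Lh^j_j={}&\ddot F(\nabla_jh,\nabla_jh)+\kappa_j\sum_iF_i(\kappa_i^2+1)\\
&-(\kappa_j^2+1)\sum_iF_i\kappa_i+(F-f)(\kappa_j^2-1).
\end{split}
\end{equation}
The two sums combine to $\sum_iF_i(\kappa_i-\kappa_j)(\kappa_i\kappa_j-1)$. Substituting $\kappa_i=1+r_i^{-1}$ gives \eqref{Evh}. Next,
\[
Lb=-b(Lh)b-2F^{kl}\,b(\nabla_kh)b(\nabla_lh)b,
\]
so \eqref{Evb} follows from the Codazzi equations and \eqref{second}.

Finally, $y=-\langle x-\nu,o\rangle$ satisfies $y_i=-(\kappa_i-1)(\cosh\rho)_i$, which gives the inequality in \eqref{Evy}. We also have
\begin{equation}\label{Hess}
(\cosh\rho)_{ij}=y\,g_{ij}-v\,(h_{ij}-g_{ij}).
\end{equation}
Hence $F^{kl}y_{kl}=-\langle\nabla F,\nabla\cosh\rho\rangle-Py+v\gamma$. In $\R^{1,n+1}$ we have $\dot\nu=\nabla F+(f-F)x$, so $\dot y=(F-f)y-\langle\nabla F,\nabla\cosh\rho\rangle$. Subtracting gives the equation for $y$.
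\end{proof}

When the largest eigenvalue of $h$ or $b$ enters a maximum principle, we replace it as usual by the Rayleigh quotient of an eigenvector, extended by radial parallel transport and constantly in time. At the point in question this smooth function satisfies \eqref{Evh} or \eqref{Evb}.

\section{Preserved quantities}

The modified quermassintegral $\widetilde W_j$ has first variation density $\binom nj^{-1}H_j(\kappa-\one)$ and is monotone under inclusion of h-convex domains, see \cite{ACW}. We set $\V=\sum_ja_j\binom nj\widetilde W_j$. Let $\rho_-(t)$ and $\rho_+(t)$ be the inradius and the outer radius of $\Omega_t$. By a theorem of Borisenko and Miquel \cite{BM}, h-convexity implies
\begin{equation}\label{BM}
\rho_+-\rho_-\leq\log\frac{(1+\sqrt\tau)^2}{1+\tau}<\log2,\qquad\tau=\tanh\frac{\rho_-}2.
\end{equation}

\begin{Lemma}\label{Radii}
The value $\V(\Omega_t)$ is constant. There is a unique $R_0>0$ with $\V(B_{R_0})=\V(\Omega_0)$, and
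\[
R_0-\log2\leq\rho_-(t)\leq R_0\leq\rho_+(t)\leq R_0+\log2.
\]
Moreover, $\rho_-(t)$ has a positive lower bound depending only on $R_0$.
\end{Lemma}

\begin{proof}
By \eqref{global}, $\frac d{dt}\V=\int w(f-F)\,d\mu_t=0$. The function $R\mapsto\V(B_R)$ is continuous and strictly increasing, and $\V(B_{\rho_-})\leq\V(\Omega_t)\leq\V(B_{\rho_+})$. The rest follows from \eqref{BM}.
\end{proof}

We next set up Alexandrov reflection for support functions, in the manner of Chow and Gulliver \cite{CG}. For a unit spacelike vector $N$, let $S_NX=X-2\langle X,N\rangle N$, and let $C_N$ be the spherical cap $\{z:\langle(1,z),N\rangle\geq0\}$. Let $\varphi_t$ be the support function of $\Omega_t$. We call $N$ \emph{admissible at time $t$} if
\[
d_N(z,t):=\varphi_t(S_N(1,z))-\varphi_t(1,z)\geq0\qquad\text{for all }z\in C_N.
\]

\begin{Lemma}\label{Reflect}
\begin{enumerate}[(i)]
\item If $\Omega_t\subset\{\langle X,N\rangle\geq0\}$, then $N$ is admissible at time $t$. If $\Omega_t\subset\{\langle X,N\rangle<0\}$, it is not.
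\item An admissible vector stays admissible at all later times.
\item There is $c_1$ such that $\Omega_t\subset B_{c_1}(o)$ for all $t\in[0,T^*)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) follows from $-\langle X,S_N\xi\rangle=-\langle X,\xi\rangle+2\langle\xi,N\rangle\langle X,N\rangle$.

The bodies $S_N\Omega_t$ solve the flow with the same $f$ and have support functions $\varphi_t\circ S_N$. So $d_N$ solves a linear parabolic equation. It vanishes on $\partial C_N$, and the maximum principle gives (ii).

Choose $R$ with $\Omega_0\subset B_R(o)$. By (i) and (ii), no hyperplane strictly separates $\Omega_t$ from $\bar B_R(o)$. As $\Omega_t$ is convex, it meets $\bar B_R(o)$. Now (iii) follows from Lemma \ref{Radii}.
\end{proof}

Strict h-convexity is preserved with a constant that does not depend on time.

\begin{Proposition}\label{Lower}
There is $c_2$ such that $r_i\leq c_2$ on $[0,T^*)$ for all $i$. In particular,
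\begin{equation}\label{flower}
f\geq\min_{M_t}F\geq\psi(c_2)>0.
\end{equation}
\end{Proposition}

\begin{proof}
By Lemma \ref{Reflect}, $e^{-c_1}\leq y\leq e^{c_1}$. Let $r_n$ be the largest radius and put
\[
W=\log(2r_n+1)+3\log y.
\]
At a spatial maximum of $W$ we have $\nabla\log(2r_n+1)=-3\nabla\log y$. By \eqref{Evb},
\[
\dot W\leq-\frac{2\mathcal R_n}{2r_n+1}+3\,\frac{Ly}y+12\,\frac{F^{kl}y_ky_l}{y^2}.
\]
Since $2(r_i+r_n+1)\geq2r_n+1$, the first term is at most $P-r_n\gamma+2(f-F)$. With \eqref{Evy} we obtain, for some $C=C(c_1)$,
\[
\dot W\leq-f+F+4P-(r_n-C)\gamma .
\]
If $r_n>C$, then $F>0$ and \eqref{key} imply
\begin{equation}\label{Wdot}
\dot W\leq-f+4\psi\Big(\frac{r_n-C}4\Big).
\end{equation}

At a spatial maximum of $\rho$ we have $\nu=\partial_\rho$ and $\kappa_i\geq\coth c_1$. There
\begin{equation}\label{rhodot}
\dot\rho\leq f-\delta,\qquad\delta:=F((\coth c_1)\one)>0.
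\end{equation}

The function $m(t)=\max_{M_t}W+\max_{M_t}\rho$ is locally Lipschitz. If $m(t)$ exceeds a suitable constant, then $r_n$ is so large at the maximum of $W$ that the last term of \eqref{Wdot} is less than $\delta$. Adding \eqref{Wdot} and \eqref{rhodot} gives $m'(t)<0$ at almost every such time. So $m$ is bounded from above, and hence so is $r_n$.
\end{proof}

\section{Estimate of the speed}

We apply Tso's method \cite{Tso} with the denominator $1-y$. In Section 8 it will matter that the constant does not involve an upper bound for the size of $\Omega_t$.

\begin{Proposition}\label{Speed}
Suppose that $\rho_-(t)\geq2\varrho>0$ on $[0,T^*)$. Then
\[
F\leq C\,(1+\max_{M_0}F)\qquad\text{on }[0,T^*),
\]
where $C$ depends only on $\varrho$ and the function $F$. In particular, every solution satisfies $F\leq c_3$ and $f\le c_3$ for some constant $c_3$.
\end{Proposition}

\begin{proof}
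Fix $t_0$ and let $o$ be the centre of an inball of $\Omega_{t_0}$. At a spatial minimum of $\rho$ we have $\kappa_i\leq\coth\rho$. Since $f>0$, it follows that $\dot\rho\geq-F((\coth\varrho)\one)$ there, as long as $\min\rho\geq\varrho$. Hence $B_\varrho(o)\subset\Omega_t$ for
\[
0\le t-t_0\leq\tau:=\varrho/F((\coth\varrho)\one),\qquad t<T^*.
\]
For these times $\chi:=1-y$ lies in $[1-e^{-\varrho},1)$, by \eqref{yv}.

Let $Z=F/\chi$. At a spatial maximum of $Z$ we have $\chi\dot Z\leq LF+Z\,Ly$. We insert \eqref{EvF} and \eqref{Evy} and drop the terms containing $f$, which are negative. As $\chi-v=1-\cosh\rho$, we get
\begin{align*}
\chi\,\frac{\dot Z}Z&\leq\chi(\gamma+2P)+(F+P)y-v\gamma\\
&\leq-(\cosh\varrho-1)\gamma+2P+F\ \leq\ 2\psi(s)-F.
\end{align*}
The last step is \eqref{key} with $s=\frac12(\cosh\varrho-1)$. Thus $\dot Z\leq Z(C_0-Z)$ with $C_0=2\psi(s)/(1-e^{-\varrho})$, and so
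\[
\max_{M_t}Z\leq C_0+\min\Big\{\max_{M_{t_0}}Z,\ \frac1{t-t_0}\Big\}.
\]
Take $t_0=0$ if $t\leq\tau$, and $t_0=t-\tau$ otherwise. The last assertion follows from Lemma \ref{Radii}.
\end{proof}

\section{Long time existence}

For $\eps\geq0$ consider the compact convex symmetric set
\[
K_\eps=\{r\in[\eps,c_2]^n:G(r)\leq c_3\}.
\]
We have shown that the radii stay in $K_0$.

\begin{Lemma}\label{Higher}
Suppose that the principal curvatures are bounded on $[0,T^*)$, or that $F$ is regular at infinity. Then all spatial derivatives of $u$ are bounded on $\Sn\times[0,T^*)$. In the first case $T^*=\infty$.
\end{Lemma}

\begin{proof}
In both cases the radii stay in a set $K_\eps$ near which $G$ is smooth with negative partial derivatives. We have $\eps>0$ in the first case and $\eps=0$ in the second.

By Lemma \ref{Reflect}(iii) and \eqref{supp}, $u$ and $Du$ are bounded. By \eqref{bu}, \eqref{scalar} and Propositions \ref{Lower} and \ref{Speed}, so are $D^2u$ and $\partial_tu$. In particular $u$ and $Du$ are uniformly H\"older continuous in space and time.

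On a time interval of length at most one starting at $t_0$, put $I(t)=\int_{t_0}^tf$ and $\tilde u=u-I$. Then $I$ is uniformly Lipschitz and
\begin{equation}\label{tildeu}
\partial_t\tilde u=-G(b[\tilde u+I(t)]).
\end{equation}
On the matrices with eigenvalues in $K_\eps$, the function $G$ equals the supremum of its tangent planes at these matrices. This supremum is convex and defined on all symmetric matrices. With it in place of $G$, equation \eqref{tildeu} is uniformly parabolic and concave in $D^2\tilde u$, with H\"older continuous coefficients. The Evans--Krylov theorem \cite{Kry,Wan} gives interior parabolic $C^{2,\beta}$ bounds independent of $t_0$.

Differentiating \eqref{tildeu} in space and applying the Schauder estimates bounds all higher spatial derivatives. If $\eps>0$ and $T^*$ were finite, $M_t$ would converge to a smooth strictly h-convex hypersurface as $t\to T^*$, and the flow could be continued.
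\end{proof}

\begin{Proposition}\label{Upper}
Suppose that the ridge condition and Assumption \ref{A2} hold. Then the principal curvatures are uniformly bounded, and $T^*=\infty$.
\end{Proposition}

\begin{proof}
Here $\kappa_1$ denotes the largest principal curvature, so $r_1$ is the smallest radius. Suppose that $\kappa_1$ is unbounded. Then there are points $(x_m,t_m)$ with $t_m>0$ at which $\kappa_1$ attains its maximum over the time interval $[0,t_m]$, and along which $r_1\to0$. Passing to a subsequence, we may assume $r\to\bar r\in K_0$. If $F_\infty\equiv\infty$, this is already a contradiction.

In general, \eqref{Evh} gives at these points
\begin{equation}\label{atmax}
0\leq\ddot F(B,B)+\mathcal R_1,\qquad B:=r_1\nabla_1h.
\end{equation}
By \eqref{Rj} and \eqref{Fk},
\[
\mathcal R_1=r_1\gamma\,(r_1+1)-\sum_iF_i\kappa_i+(F-f)(2r_1+1).
\]
Lemma \ref{RidgeLemma}(i) and \eqref{flower} imply $\limsup\mathcal R_1\leq-\psi(c_2)<0$. If $F$ is concave, this contradicts \eqref{atmax}.

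Suppose instead that $F$ is regular at infinity. By Lemma \ref{RidgeLemma}(ii) we reach the same contradiction once we know that $bBb=-r_1\nabla_1b$ is bounded.

Since $d(x-\nu)=-dx\circ b^{-1}$, the metric $\hat g=g(b^{-1}\cdot,b^{-1}\cdot)$ corresponds to $e^{-2u}\sigma$ under the map $x\mapsto z$. By the Codazzi equations, its Levi-Civita connection is $\hat\nabla_XY=b\nabla_X(b^{-1}Y)$. Therefore $\hat\nabla_Xb=b(\nabla_Xb)b^{-1}$. As $b$ is an isometry from $(TM,g)$ to $(TM,\hat g)$, it follows that $|\hat\nabla_Xb|_{\hat g}=|\nabla_Xb|_g$. The vector $r_1e_1$ has $\hat g$-length one, so
\[
|r_1\nabla_1b|_g\leq|\hat\nabla b|_{\hat g}.
\]
By \eqref{bu}, the right hand side is controlled by $\|u\|_{C^3(\Sn)}$, which is bounded by Lemma \ref{Higher}.

Thus the curvatures are bounded, and Lemma \ref{Higher} gives $T^*=\infty$.
\end{proof}

\section{Convergence to a geodesic sphere}

In this section the hypotheses of Theorem \ref{Main}(i) hold. The radii then stay in a compact subset of $\Gamma_+$. By Lemma \ref{Higher} and \eqref{scalar}, all space and time derivatives of $u$ are uniformly bounded. The use of reflections to identify the limit follows \cite[Section 6]{AW}.

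\begin{Proposition}\label{Conv}
As $t\to\infty$, $M_t$ converges smoothly to a geodesic sphere of radius $R_0$.
\end{Proposition}

\begin{proof}
Let $c:\R\to\Hn$ be a unit speed geodesic, and let $N_s=-c'(s)$. Put
\[
s(t)=\inf\{s: N_{s'}\text{ is admissible at time }t\text{ for all }s'\geq s\}.
\]
By Lemma \ref{Reflect}, $s(t)$ is bounded and nonincreasing. Let $s_\infty$ be its limit, let $N=N_{s_\infty}$, and let $\Pi_c$ be the hyperplane fixed by $S_N$.

Given $t_m\to\infty$, pass to a subsequence such that $u(\cdot,t_m+\cdot)$ converges smoothly on $\Sn\times[-1,0]$ to a solution of \eqref{scalar}. Let $\Omega'$ be the limit body at time $0$. We claim that $S_N\Omega'=\Omega'$.

Admissibility is a closed condition, so the limit solution has $d_N\geq0$ on $C_N\times[-1,0]$. Suppose that $d_N(\cdot,0)$ does not vanish identically on $C_N$. By the strong maximum principle and Hopf's lemma, it is positive inside $C_N$ and has positive inner normal derivative on $\partial C_N$. For every body and every $N'$, the function $d_{N'}$ vanishes on $\partial C_{N'}$. Hence admissibility persists under small changes of $N$ and $C^1$-small changes of the support function.

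So there is $\eps>0$ such that, for large $m$, all $N_s$ with $|s-s_\infty|\leq\eps$ are admissible at time $t_m$. Since also $s(t_m)<s_\infty+\eps$ for large $m$, we get $s(t_m)\leq s_\infty-\eps$, which is impossible. Therefore $d_N(\cdot,0)=0$ on $C_N$, and by reflection on all of $\Sn$. This proves the claim.

The circumcentre $q$ of $\Omega'$ is fixed by every symmetry of $\Omega'$, so it lies on every $\Pi_c$. Taking geodesics through $q$, we see that $\Omega'$ is symmetric in all hyperplanes through $q$. It is thus a ball centred at $q$, of radius $R_0$ by Lemma \ref{Radii}. The point $q$ is the only common point of the $\Pi_c$, which do not depend on the sequence $(t_m)$. So the whole flow converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(i)]
It remains to prove that the convergence is exponential. Let $\mathring h$ be the trace-free part of $h$, and let $Q=|\mathring h|^2$. By Proposition \ref{Conv}, $\kappa_i\to\coth R_0$ and $F-f\to0$. Equation \eqref{Simons} therefore gives
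\[
LQ\leq-2\sum_kF_k|\nabla_k\mathring h|^2+C|\mathring h||\nabla h|^2+2\Big((1-\coth^2R_0)\sum_iF_i+o(1)\Big)Q.
\]
Since $n\geq2$, the Codazzi equations imply $|\nabla h|\leq C|\nabla\mathring h|$. Hence $LQ\leq-\delta Q$ for some $\delta>0$ and all large $t$, and $Q$ decays exponentially.

By interpolation, $\nabla\mathring h$ decays exponentially, and so do $\nabla F$ and $\partial_tu=f-F$. Thus $u$ converges exponentially in $C^0$. Interpolating once more gives exponential convergence in every $C^k$.
\end{proof}

\section{Formation of singularities}

We now assume only Assumption \ref{A1} and $a_0>0$. We first show that the global term is small on large bodies.

\begin{Lemma}\label{Smallf}
If $M$ is strictly h-convex with inradius at least $\varrho\geq1$, then
\[
f\leq\psi(e^\varrho)+Ce^{-\varrho}\max_MF,\qquad C=C(n,w).
\]
\end{Lemma}

\begin{proof}
Let $o$ be the centre of an inball, and write $H_j=H_j(\kappa-\one)$. The Newton tensors of the Codazzi tensor $h-\id$ are divergence free. Contracting them with \eqref{Hess} gives the shifted Minkowski formulas (compare \cite{HLW})
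\[
j\int_MvH_j\,d\mu=(n-j+1)\int_MyH_{j-1}\,d\mu,\qquad1\leq j\leq n.
\]
By \eqref{yv}, it follows that $\int_MH_j\,d\mu\leq Ce^{-2\varrho}|M|$ for $j\geq1$.

Where $H_1\leq e^{-\varrho}$, all radii are at least $e^\varrho$. Hence $F\leq\psi(e^\varrho)+e^\varrho H_1\max_M F$ everywhere. Insert these bounds and $\int_Mw\,d\mu\geq a_0|M|$ into \eqref{global}.
\end{proof}

The set $\mathcal D=\{\kappa'\in(1,\infty)^{n-1}:F_\infty(\kappa')<\infty\}$ is open, because $G$ is continuous.

\begin{Proposition}\label{Three}
Suppose that $T^*=\infty$ for every smooth strictly h-convex $M_0$. Let $\kappa^s=\kappa^0+s\mu$, $|s|\leq1$, be a segment in $\mathcal D$, where $\mu=0$ is allowed, and let $\delta>0$. Then for all $\ell>1$ sufficiently close to $1$,
\begin{equation}\label{three}
\frac\ell2\Big(F_\infty(\kappa^{1}/\ell)+F_\infty(\kappa^{-1}/\ell)\Big)\leq F_\infty(\kappa^0)+(\ell-1)\delta .
\end{equation}
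\end{Proposition}

\begin{proof}
Choose $s_0>1$ such that $\kappa^s\in\mathcal D$ for $|s|\leq s_0$, and let
\[
\Lambda=1+\max_{|s|\leq s_0}F_\infty(\kappa^s).
\]
If $\Omega_0\supset B_{R-1}(o)$, then $\rho_-(t)\geq R-2$ by Lemma \ref{Radii}. By Proposition \ref{Speed} with $\varrho=1$ and Lemma \ref{Smallf}, we can therefore fix a large $R$ and a constant $\Lambda'$ with the following property. Every solution with $\Omega_0\supset B_{R-1}(o)$ and $\max_{M_0}F\leq\Lambda$ satisfies
\begin{equation}\label{apriori}
0<F\leq\Lambda',\qquad0<f\leq\delta\qquad\text{for all }t\geq0.
\end{equation}
We also take $R$ so large that $m_i^s:=\kappa_i^s-\coth R>0$ for all $i$ and all $|s|\leq s_0$.

\emph{Step 1: The initial hypersurfaces.}
Let $\zeta\in C^\infty(\R)$ be even, with $\zeta(0)=0$, $0\leq\zeta''\leq\zeta''(0)=1$ and $\zeta''=0$ outside $[-1,1]$. Let $\theta>0$ be small. On the shell $\{R-1\leq\rho\leq R+1\}$ define
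\[
\Phi_s=\rho-R+s\theta X^n+\theta^2\sum_{i=1}^{n-1}m_i^s\,\zeta(X^i/\theta),\qquad|s|\leq s_0,
\]
where $X^0,\dots,X^{n+1}$ are the coordinates of $\R^{1,n+1}$. The function $\Phi_s$ is affine in $s$ and equals $\rho-R+O(\theta)$ in $C^1$. Since $\bar\nabla^2X^i=X^i\bar g$,
\begin{gather*}
\bar\nabla^2\Phi_s=\coth\rho\,(\bar g-d\rho^2)+Q_s+O(\theta),\\
Q_s:=\sum_{i=1}^{n-1}m^s_i\,\zeta''(X^i/\theta)\,dX^i\otimes dX^i\geq0.
\end{gather*}
For $0<\eps\leq\theta$ put
\[
\Phi^\eps=\eps\log\big(e^{\Phi_{s_0}/\eps}+e^{\Phi_{-s_0}/\eps}\big),\qquad\Phi^0=\max\{\Phi_{s_0},\Phi_{-s_0}\}.
\]
For $0\le\eps\le\theta$ let $\Omega^\eps=B_{R-1}(o)\cup\{\Phi^\eps\leq0\}$.

Let $\eps>0$. At each point there is $s\in[-s_0,s_0]$ such that $d\Phi^\eps=d\Phi_s$ and such that $\bar\nabla^2\Phi^\eps-\bar\nabla^2\Phi_s$ is nonnegative of rank at most one. So $M^\eps=\partial\Omega^\eps$ is a smooth radial graph within distance $O(\theta)$ of the sphere $\{\rho=R\}$. Its second fundamental form is
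\begin{equation}\label{heps}
\coth R\;g+Q_s|_{TM^\eps}+\omega\otimes\omega+O(\theta)
\end{equation}
for some covector $\omega$, with an error that is uniform in $\eps$. Hence $M^\eps$ is strictly h-convex for small $\theta$. The same holds for each hypersurface $\{\Phi_s=0\}$.

Only indices with $|X^i|\leq\theta$ contribute to $Q_s$, and for these
\[
\bar g(dX^i,dX^j)=\delta^{ij}+X^iX^j=\delta^{ij}+O(\theta^2).
\]
So for $j\leq n-1$, the $j$-th largest eigenvalue of $Q_s$ is at most the $j$-th largest of the numbers $m_i^s$, up to $O(\theta)$. By the min-max principle, the same bound holds for the $(j+1)$-th largest eigenvalue of $Q_s|_{TM^\eps}+\omega\otimes\omega$. By \eqref{heps}, the $n-1$ smallest principal curvatures of $M^\eps$ are, after a permutation, at most $\kappa_i^s+C\theta$. For small $\theta$ we conclude that
\[
F\leq F_\infty(\kappa^s+C\theta\one)\leq\Lambda\qquad\text{on }M^\eps .
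\]

Fix any such $\theta$, small enough that $\kappa^{\pm1}/\ell\in\mathcal D$ for $\ell:=\sqrt{1+\theta^2}$. Let $u^\eps(z,t)$ be the solution of \eqref{scalar} starting from $M^\eps$. It exists for all time by hypothesis, and it satisfies \eqref{apriori}. As $\eps\to0$, the bodies $\Omega^\eps$ converge to $\Omega^0$ in the Hausdorff distance. So $u^\eps(\cdot,0)$ converges uniformly to the support function $u^0=\log\varphi^0(1,\cdot)$ of $\Omega^0$.

\emph{Step 2: The ridge.}
At the point $q=(\cosh R,0,\dots,0,\sinh R)$ we have $\Phi_s=0$ and $\bar\nabla\Phi_s=\partial_\rho+s\theta e_n$, where $e_i=\partial/\partial X^i$. Hence $\Sigma=\{\Phi_{s_0}=\Phi_{-s_0}=0\}$ is a smooth submanifold near $q$, with tangent space spanned by $e_1,\dots,e_{n-1}$ at $q$. All $\Phi_s$ vanish on $\Sigma$, and $\bar\nabla^2\Phi_s(e_i,e_j)=\kappa_i^s\delta_{ij}$ at $q$ for $i,j<n$. So the principal curvatures of $\Sigma$ at $q$ with respect to
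\[
\nu_s=\frac{\partial_\rho+s\theta e_n}{\sqrt{1+s^2\theta^2}}
\qquad\text{are}\qquad
\hat\kappa^s=\frac{\kappa^s}{\sqrt{1+s^2\theta^2}}.
\]
For $s\in\{-1,0,1\}$ let $\xi_s=q-\nu_s$, and let $z_s\in\Sn$ be the point with $\xi_s\in\R_+(1,z_s)$. We claim that $u^0$ is smooth near $z_s$, and that
\begin{equation}\label{jet}
\varphi^0(\xi_s)=1,\qquad b[u^0](z_s)\ge0,\qquad G(b[u^0](z_s))=F_\infty(\hat\kappa^s)=:G_s.
\end{equation}

Let $(X,\nu)$ be a unit normal of $\Sigma$ close to $(q,\nu_s)$. It is the outer normal at $X$ of some $\{\Phi_{s'}=0\}$ with $|s'|<s_0$. This hypersurface is strictly h-convex and encloses $\Omega^0$, so $\varphi^0(X-\nu)=1$.

For $\varrho>0$ the points $X'=\cosh\varrho\,X+\sinh\varrho\,\nu$ form a smooth piece of the tube about $\Sigma$. Its normal $\nu'$ satisfies $X'-\nu'=e^{-\varrho}(X-\nu)$. Over $(q,\nu_s)$ its principal curvatures are
\[
\coth\varrho\qquad\text{and}\qquad\frac{\hat\kappa^s_i+\tanh\varrho}{1+\hat\kappa^s_i\tanh\varrho},\quad 1\le i\le n-1,
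\]
and all of them exceed $1$. So the map $X'\mapsto z$ is a local diffeomorphism, and near $z_s$ the support function of this piece is $u^0+\varrho$. Hence $u^0$ is smooth there. Apply \eqref{bu} to the tube and let $\varrho\to0$. We find that $b[u^0](z_s)$ has the eigenvalues $0$ and $1/(\hat\kappa^s_i-1)$, which proves \eqref{jet}.

\emph{Step 3: The initial velocity.}
Let $I^\eps(t)$ be the integral over $[0,t]$ of the global term of $u^\eps$. We claim that for each $\eta>0$ there is $\tau>0$ such that, for $s\in\{-1,0,1\}$ and $0<t\leq\tau$,
\begin{equation}\label{velocity}
\limsup_{\eps\to0}\big|u^\eps(z_s,t)-u^0(z_s)-I^\eps(t)+tG_s\big|\leq\eta t.
\end{equation}

Let $\beta>0$ be small and put $\tau=\beta^3/(\Lambda'+G_s)$. On $\bar B_\beta(z_s)\times[0,\tau]$ consider
\[
E_\pm=\pm\big(u^\eps-u^0-I^\eps(t)+tG_s\big)-\eta t-\beta\dist(z,z_s)^2.
\]
By \eqref{scalar} and \eqref{apriori}, $E_\pm\leq\|u^\eps(\cdot,0)-u^0\|_\infty$ on the parabolic boundary.

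Suppose that $E_\pm$ attains its maximum at some other point. If $\eps$ is small, then at this point
\[
|u^\eps-u^0|+|Du^\eps-Du^0|\leq C\beta,\qquad\pm(D^2u^\eps-D^2u^0)\leq C\beta\id,
\]
with $C$ independent of $\beta$ and $\eps$. Let $r$ be the ordered eigenvalues of $b[u^\eps]$ at this point, and $r^*$ those of $b[u^0](z_s)$. By \eqref{bu}, $\pm(r_i-r_i^*)\leq C\beta$.

For $E_+$ this gives $G(r)\geq G(r^*+C\beta\one)$. For $E_-$ it gives $G(r)\leq G(r')$ with $r'_i=\max\{r_i^*-C\beta,0\}$, because $r_i>0$. Now $G$ is finite and continuous at $r^*$. So if $\beta$ is small enough, in both cases
\[
\partial_tE_\pm=\pm(G_s-G(r))-\eta<0.
\]
This is impossible at such a maximum. Hence $E_\pm\leq\|u^\eps(\cdot,0)-u^0\|_\infty$ on the whole cylinder. Taking the smallest of the three values of $\tau$ gives \eqref{velocity}.

\emph{Step 4: Convexity of the support function.}
Since $\nu_0=\frac\ell2(\nu_1+\nu_{-1})$, we have
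\[
\xi_0=\frac\ell2(\xi_1+\xi_{-1})-(\ell-1)q.
\]
Every $X\in\Hn$ satisfies $\langle X,q\rangle\leq-1$. So by \eqref{supp}, the support function of any compact set satisfies
\begin{equation}\label{convexity}
\varphi(\xi_0)-1\leq\frac\ell2\big((\varphi(\xi_1)-1)+(\varphi(\xi_{-1})-1)\big).
\end{equation}
For the evolving bodies, $\varphi^\eps_t(\xi_s)=\exp(u^\eps(z_s,t)-u^0(z_s))$ by \eqref{jet}. We also have $0\leq I^\eps(t)\leq\delta t$. By \eqref{velocity}, for fixed $t\le\tau$ and small $\eps$,
\[
\varphi^\eps_t(\xi_s)-1=I^\eps(t)-tG_s+O(\eta t+t^2).
\]
Inserting this into \eqref{convexity} and dividing by $t$ gives
\[
\frac\ell2(G_1+G_{-1})-G_0\leq(\ell-1)\delta+O(\eta+t).
\]
Let $t\to0$ and then $\eta\to0$. Since $\theta$ was any sufficiently small positive number, \eqref{three} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(ii)]
Suppose that $T^*=\infty$ for all initial data. We show that the ridge condition holds, and we may assume $\mathcal D\neq\emptyset$.

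Letting $\ell\to1$ in \eqref{three} shows that $F_\infty$ is midpoint concave on every segment in $\mathcal D$. Being continuous, it is concave on such segments. A concave function cannot tend to $+\infty$ at the end of a bounded interval. So no segment starting in $\mathcal D$ reaches a point with $F_\infty=\infty$. Thus $F_\infty$ is finite and concave on all of $(1,\infty)^{n-1}$.

Next take $\mu=0$. Since $\delta$ is arbitrary, \eqref{three} says that $\ell\mapsto\ell F_\infty(\kappa^0/\ell)$ has nonpositive upper right derivative at $\ell=1$. This holds for every $\kappa^0$, and hence, by scaling, at every $\ell$ at which the function is defined. The function is continuous, so it is nonincreasing. This is \eqref{super}.

Consequently, if the ridge condition fails, some solution has $T^*<\infty$. Its curvature is unbounded by Lemma \ref{Higher}. The remaining assertions follow from Lemma \ref{Radii} and Propositions \ref{Lower} and \ref{Speed}.
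\end{proof}

\end{document}
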